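\documentclass[prl,amsmath,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb}
\usepackage{times}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\mtr}{{\rm tr}\,}
\newcommand{\E}{{\mathbb E}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mT}{{\mathcal T}}

\begin{document}
\title{Convex Roof of the Covariance Matrix in the Many-Copy Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least variance of one observable, averaged over a pure-state ensemble of a mixed state, is a quarter of the quantum Fisher information. For several observables the analogous statement is false. Here we determine all averaged covariance matrices per copy that ensembles of $n$ copies can produce as $n\to\infty$, for any number of observables and in any dimension. They are exactly the matrices lying below the covariance matrix of the state and above an explicit one-parameter family, whose midpoint is a quarter of the Fisher information matrix. This gives a single-letter formula for the regularized convex roof of a sum of variances. For states of finite rank we construct ensembles that reach it to within $O(n^{-1/2})$, an order that cannot be improved, and we find exactly when the Fisher information matrix remains the convex roof.
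\end{abstract}
\maketitle

How well a state $\varrho$ can sense the parameters of a unitary $\exp(-i\sum_{j=1}^m\theta_jH_j)$ is measured by its quantum Fisher information matrix $F_\varrho$ \cite{holevo}. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the nonzero eigenvalues of $\varrho$, with eigenstates $|\psi_a\rangle$, and shift the observables so that $\tr\varrho H_j=0$. If $h_{ab}\in\mathbb C^m$ is the column vector with components $\langle\psi_a|H_j|\psi_b\rangle$, then
\begin{equation}\label{def}
\frac14F_\varrho=\sigma_\varrho-\sum_{a,b}\frac{2\lambda_a\lambda_b}{\lambda_a+\lambda_b}\,h_{ab}h_{ab}^\dagger ,
\end{equation}
where $\sigma_\varrho$ is the covariance matrix, with entries ${\rm Re}\,\tr\varrho H_jH_l$. A pure-state ensemble of $\varrho$ is a probability distribution of unit vectors with $\E|\phi\rangle\langle\phi|=\varrho$. Its averaged covariance matrix is
\begin{equation}\label{av}
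\E\,\sigma_\phi=\sigma_\varrho-\E\,\mu\mu^{\sf T},\qquad \mu_j=\langle\phi|H_j|\phi\rangle .
\end{equation}

For $m=1$ the range of this average is known. T\'oth and Petz \cite{tp} showed that its maximum, the concave roof, is $\sigma_\varrho$. Yu \cite{yu} proved their conjecture that its minimum, the convex roof, is $F_\varrho/4$. Neither statement survives for general $m$. The first holds for two observables and can fail for three \cite{lp}, and the second already fails for two, as Kudo and Tajima observed \cite{kt}. The convex roof of a sum of variances nevertheless enters uncertainty relations \cite{tf}, measures of nonclassicality \cite{yadin} and separable energy minima \cite{tpit}. T\'oth and Pitrik \cite{tpit} recently evaluated it for one qubit, while for larger systems their closed-form result is the lower bound by the sum of the Fisher informations. An efficient general formula for a single copy is not to be expected: the linear entropy of entanglement is a roof of this kind up to a constant \cite{tmg}, and separability is NP-hard \cite{gh}.

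In this note we solve the problem for many copies. Let $H_j^{(n)}$ be the sum of $H_j$ over $n$ copies. Let $\mS_n$ be the set of matrices $\frac1n\E\,\sigma_\phi$ of these collective observables, taken over all pure-state ensembles of $\varrho^{\otimes n}$. For $0\le t\le1$ define the Hermitian matrix
\begin{equation}\label{I}
I_\varrho(t)=\sigma_\varrho-\sum_{a,b}\frac{\lambda_a\lambda_b}{t\lambda_a+(1-t)\lambda_b}\,h_{ab}h_{ab}^\dagger ,
\end{equation}
and let $\mS$ be the set of real symmetric matrices $V$ with
\begin{equation}\label{S}
I_\varrho(t)\le V\le\sigma_\varrho\qquad\text{for all }t\in[0,1].
\end{equation}
Our main result is that, for every state on a separable Hilbert space and all observables with finite second moments,
\begin{equation}\label{main}
\mS_n\subseteq\mS\quad\text{for all }n,\qquad\lim_{n\to\infty}\mS_n=\mS ,
\end{equation}
with convergence in the Hausdorff distance. At $t=1/2$ the lower bound in Eq.~(\ref{S}) is $F_\varrho/4$. For a state of full rank $I_\varrho(0)$ has entries $-\frac12\tr\varrho[H_j,H_l]$, so the bound at $t=0$ is Robertson's uncertainty relation. Equation~(\ref{main}) says that the inequalities joining these two are the only lower bounds that remain for many copies.

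The convex roof of the total variance per copy is $v_n=\inf\{\mtr V:V\in\mS_n\}$, where ${\rm tr}$ is the trace of an $m\times m$ matrix. We show that $v_n$ converges to
\begin{equation}\label{roof}
v_\varrho=\mtr\sigma_\varrho-\min_{T\in\mT}\sum_{a,b}\lambda_a\lambda_b\,h_{ab}^\dagger\big(\lambda_aT+\lambda_b\bar T\big)^{-1}h_{ab}.
\end{equation}
Here $\mT$ is the set of $m\times m$ matrices $T\ge0$ with $T+\bar T=1$, and the bar is entrywise conjugation. This is a convex problem in $m(m-1)/2$ real variables, whatever the dimension. If $\varrho$ has finite rank, then for a constant $c$ independent of $n$
\begin{equation}\label{rate}
v_\varrho\le v_n\le v_\varrho+c\,n^{-1/2},
\end{equation}
and the exponent is optimal. For $m=1$ the only choice is $T=1/2$, which gives Yu's value $F_\varrho/4$.

The closest work is that of Yamaguchi and Tajima. In finite dimension $I_\varrho(t)$ equals their metric adjusted geometric tensor $\mathcal Q_\varrho^{1-t}$ plus the matrix $(t-\frac12)\tr\varrho[H_j,H_l]$. They showed that these tensors fix the rates of approximate state conversion under a compact symmetry group \cite{yt1}. They also showed that the underlying Fisher matrices, due to Yamagata \cite{yamagata}, characterize the Holevo bound \cite{yt2}; our minimax step below is an analogue of that result. In finite dimension the inclusion in Eq.~(\ref{main}) can also be read off from the convexity of those tensors. What is new here is the converse, by exact decompositions of $\varrho^{\otimes n}$, together with its sharp rate.

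We first construct the ensembles. Unbounded observables enter only through the Hilbert--Schmidt operators $H_j\sqrt\varrho$, and we write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the Hilbert--Schmidt product and norm. Fix a finite $r$, equal to the rank if that is finite, and let $P$ project onto $\psi_1,\dots,\psi_r$. For Hermitian operators $X_j=PX_jP$ put
\begin{gather}
J(X)=\sum_j\|\sqrt\varrho X_j-H_j\sqrt\varrho\|_2^2+\mtr|\Omega| ,\label{J}\\
Z_{jl}=\tr\varrho X_jX_l,\qquad\Omega={\rm Im}\,Z,\nonumber
\end{gather}
where $|\Omega|=(\Omega^{\sf T}\Omega)^{1/2}$. The last term in $J$ is Holevo's penalty for noncommutativity \cite{holevo}. We shall minimize $J$ and then turn the minimizer into an ensemble.

The elements of $\mT$ are the matrices $(1+B)/2$ with $B$ Hermitian, purely imaginary and of norm at most one. For these, $2\,\mtr TZ=\mtr Z+\mtr(Bi\Omega)$. This is at most $\mtr Z+\mtr|\Omega|$, with equality at $B={\rm sgn}(i\Omega)$. Let $x_{ab}$ have components $\langle\psi_a|X_j|\psi_b\rangle$, so that $Z=\sum_{a,b}\lambda_ax_{ab}x_{ab}^\dagger$ and $x_{ba}=\bar x_{ab}$. With $N_{ab}=\lambda_aT+\lambda_b\bar T$, adding $\mtr TZ$ to its complex conjugate gives $2\,\mtr TZ=\sum_{a,b}x_{ab}^\dagger N_{ab}x_{ab}$. Hence
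\begin{multline}
J(X)=\mtr\sigma_\varrho+\max_{T\in\mT}\sum_{a,b\le r}\Big(x_{ab}^\dagger N_{ab}x_{ab}\\
-2\sqrt{\lambda_a\lambda_b}\,{\rm Re}\,x_{ab}^\dagger h_{ab}\Big).
\end{multline}
The sum is convex in $X$ and affine in $T$, and $\mT$ is compact and convex. By the minimax theorem \cite{sion} we may therefore minimize over $X$ first. Since $N_{ab}\ge\min(\lambda_a,\lambda_b)>0$, the minimum is at
\begin{equation}\label{X}
x_{ab}=\sqrt{\lambda_a\lambda_b}\,N_{ab}^{-1}h_{ab},
\end{equation}
which defines Hermitian operators because $\bar N_{ab}=N_{ba}$. Thus $\min J$ is given by Eq.~(\ref{roof}) with the sum restricted to $a,b\le r$. Each omitted term is at most $\max(\lambda_a,\lambda_b)|h_{ab}|^2$, so
\begin{equation}\label{minJ}
\min J\le v_\varrho+\epsilon_r,\quad \epsilon_r=\!\!\sum_{\max(a,b)>r}\!\!(\lambda_a+\lambda_b)|h_{ab}|^2 .
\end{equation}
For finite rank $\epsilon_r=0$, and otherwise $\epsilon_r\to0$ as $r\to\infty$ because the second moments are finite.

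From now on $X$ is a minimizer. Since $J(X)\le J(0)=\mtr\sigma_\varrho$, we have $\|X_j\|\le2(\mtr\sigma_\varrho/\lambda_r)^{1/2}$. The letter $c$ will stand for constants that depend only on $\varrho$, $r$, $m$ and an upper bound on $\mtr\sigma_\varrho$.

For $T=1/2$, Eq.~(\ref{X}) gives the auxiliary observable whose eigenvectors define Yu's ensemble. Our $X_j$ need not commute, so we replace the eigenbasis by a Gaussian joint measurement on the purifying system, in the manner of Arthurs and Kelly \cite{ak}. Joint measurements of collective observables also underlie the attainability of the Holevo bound \cite{hm}. To obtain the sharp rate we do not couple the pointer through $\exp(i\sum_jk_jX_j)$, but through a family of unitaries whose Berry curvature is exactly constant near $k=0$.

Consider the group of unitaries on the range of $P$, extended by the identity on its complement. The real one-form $\alpha=-i\,\tr(\varrho\,dU\,U^\dagger)$ on this group is invariant under right translations. So $d\alpha$ is closed and has constant rank. Darboux's theorem states that such a two-form has constant coefficients in suitable local coordinates \cite{am}. After a linear change of these coordinates we have a chart $U(Q)=1+iQ+O(Q^2)$, defined on a ball of Hermitian operators $Q=PQP$, in which $d\alpha$ equals its value at the origin:
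\begin{equation}
d\alpha(Q_1,Q_2)=i\,\tr\varrho[Q_1,Q_2].
\end{equation}
The form $\frac i2\tr\varrho[Q,dQ]$ has the same exterior derivative. By the Poincar\'e lemma
\begin{equation}\label{chi}
\alpha=\tfrac i2\tr\varrho[Q,dQ]+d\chi
\end{equation}
on the ball, for a smooth real $\chi$ with $\chi(0)=0$. Multiplying the argument of $e^{-i\chi(Q)}U(Q)$ by a smooth cutoff gives a unitary $\tilde U(Q)$ that is defined for all $Q$, has bounded derivatives of every order, and equals $e^{-i\chi}U$ near $Q=0$.

For $k\in\mathbb R^m$ define
\begin{equation}
\Psi(k)=\sqrt\varrho\;\tilde U\Big(\sum_jk_jX_j\Big),\qquad D_j=-i\frac{\partial}{\partial k_j}-H_j .
\end{equation}
Each $\Psi(k)$ is a purification of $\varrho$, that is, $\Psi\Psi^\dagger=\varrho$. We need the two real quantities
\begin{equation}
\beta_j(k)=\langle\Psi,D_j\Psi\rangle,\qquad G(k)=\sum_j\|D_j\Psi\|_2^2 .
\end{equation}
As $\tr\varrho H_j=0$, the form $\sum_j\beta_jdk_j$ is the pullback of $\alpha-d\chi$ near $k=0$. There Eq.~(\ref{chi}) gives $\beta=\Omega k$ exactly. Elsewhere $\beta$ is bounded, and $G$ has bounded second derivatives. Therefore, for all $k$,
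\begin{equation}\label{taylor}
\begin{split}
|\beta(k)|^2&\le|\Omega k|^2+c|k|^6,\\
G(k)&\le G(0)+k\cdot\nabla G(0)+c|k|^2 .
\end{split}
\end{equation}
At the origin $d\chi=\tr\varrho\,dQ$, so $D_j\Psi(0)$ is the component of $\sqrt\varrho X_j-H_j\sqrt\varrho$ orthogonal to $\sqrt\varrho$. It follows that
\begin{equation}\label{G0}
G(0)+\mtr|\Omega|\le J(X).
\end{equation}

Now take the real Gaussian $f(k)\propto\exp(-k^{\sf T}Mk/2)$, with $\int f^2dk=1$ and $M=n|\Omega|+\sqrt n$, and set
\begin{equation}\label{ens}
\Phi(s)=\int\frac{dk}{(2\pi)^{m/2}}\,e^{-ik\cdot s}f(k)\,\Psi(k)^{\otimes n},\qquad s\in\mathbb R^m .
\end{equation}
Plancherel's theorem gives $\int\Phi\Phi^\dagger ds=\varrho^{\otimes n}$. The vectors $\Phi(s)|\psi_{a_1}\cdots\psi_{a_n}\rangle$, normalized and weighted by their squared norms, thus form an exact pure-state ensemble of $\varrho^{\otimes n}$. For finite rank, Carath\'eodory's theorem replaces it by a finite ensemble with the same averaged covariance matrix.

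The variance of $H_j^{(n)}$ in any member is at most its mean square deviation from the label $s_j$. Using Plancherel's theorem again,
\begin{align}
nv_n&\le\sum_j\int\big\|(s_j-H_j^{(n)})\Phi(s)\big\|_2^2\,ds\nonumber\\
&=\sum_j\int\big\|(-i\partial_j-H_j^{(n)})f\Psi^{\otimes n}\big\|_2^2\,dk\nonumber\\
&=\int\Big[|\nabla f|^2+f^2\big(n(n-1)|\beta|^2+nG\big)\Big]dk .\label{BO}
\end{align}
For the last line apply the product rule. This gives $-i(\partial_jf)\Psi^{\otimes n}$ plus $f$ times a sum of $n$ terms, in each of which $D_j$ acts on one factor. Two different terms of that sum have overlap $\beta_j^2$, and the cross terms with $\partial_jf$ cancel because $f$ and $\beta_j$ are real.

The density $f^2$ has mean zero and covariance $(2M)^{-1}\le1/(2\sqrt n)$. Hence
\begin{gather}
\int|\nabla f|^2dk=\frac12\mtr M=\frac n2\mtr|\Omega|+\frac m2\sqrt n,\nonumber\\
n^2\!\int f^2|\Omega k|^2dk=\frac{n^2}2\mtr\big(|\Omega|^2M^{-1}\big)\le\frac n2\mtr|\Omega| ,
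\end{gather}
while $\int f^2|k|^2dk\le cn^{-1/2}$ and $\int f^2|k|^6dk\le cn^{-3/2}$. Inserting Eqs.~(\ref{taylor}), (\ref{G0}) and (\ref{minJ}) into Eq.~(\ref{BO}) yields
\begin{equation}\label{up}
v_n\le J(X)+c\,n^{-1/2}\le v_\varrho+\epsilon_r+c\,n^{-1/2}.
\end{equation}

Next we show that no ensemble does better. Take any ensemble of $\varrho$ and any $u\in\mathbb C^m$, and write $A=\sum_j\bar u_jH_j$, $A_{ab}=u^\dagger h_{ab}$, $\xi=\langle\phi|A|\phi\rangle$ and $\phi_a=\langle\psi_a|\phi\rangle$. With $\Gamma_{ab}=\E\,\xi\phi_a\bar\phi_b$ we have
\begin{equation}\label{xi}
\E|\xi|^2=\sum_{a,b}A_{ab}\bar\Gamma_{ab}.
\end{equation}
For infinite rank this is the limit of the sums over $a,b\le r$. Indeed, $\langle P\phi|A|P\phi\rangle$ differs from $\xi$ by at most $\|(1-P)\phi\|\,\|A\phi\|+\|A(1-P)\phi\|$. The first term tends to zero in mean square by dominated convergence, and the second because $\E\|A(1-P)\phi\|^2=\sum_{a>r}\lambda_a\|A\psi_a\|^2$.

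The random variables $\phi_b/\sqrt{\lambda_b}$ are orthonormal, so Bessel's inequality gives $\sum_b|\Gamma_{ab}|^2/\lambda_b\le\E|\xi\phi_a|^2$. Summing over $a$ gives $\sum_{a,b}|\Gamma_{ab}|^2/\lambda_b\le\E|\xi|^2$, and the same argument applies with $\lambda_a$ in place of $\lambda_b$. A convex combination of the two bounds reads
\begin{equation}
\sum_{a,b}\frac{t\lambda_a+(1-t)\lambda_b}{\lambda_a\lambda_b}\,|\Gamma_{ab}|^2\le\E|\xi|^2 .
\end{equation}
The Cauchy--Schwarz inequality applied to Eq.~(\ref{xi}) now gives $\E|\xi|^2\le u^\dagger[\sigma_\varrho-I_\varrho(t)]u$. Since $\xi=u^\dagger\mu$, Eq.~(\ref{av}) shows that $\mS_1\subseteq\mS$.

Both sides of Eq.~(\ref{S}) are multiplied by $n$ when we pass to $n$ copies. To see this for $I_\varrho(t)$, use the product eigenbasis. An off-diagonal element of $H_j^{(n)}$ changes a single site, and the weight in Eq.~(\ref{I}) is homogeneous of degree one in the eigenvalues, so the off-diagonal terms add over sites. The diagonal terms give the covariance of a sum of $n$ independent centered vectors $h_{aa}$, which adds as well. Thus $\mS_n\subseteq\mS$ for all $n$.

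Let $T=\sum_\nu t_\nu u_\nu u_\nu^\dagger$ be the spectral decomposition of a minimizer in Eq.~(\ref{roof}). Because $\bar T=1-T$, every $V\in\mS$ satisfies
\begin{equation}\label{low}
v_\varrho=\sum_\nu u_\nu^\dagger I_\varrho(t_\nu)u_\nu\le\sum_\nu u_\nu^\dagger Vu_\nu=\mtr V .
\end{equation}
Together with Eq.~(\ref{up}) this proves Eq.~(\ref{rate}). Letting $n\to\infty$ and then $r\to\infty$ proves $v_n\to v_\varrho$ for every rank. In particular $v_\varrho$ is the best extensive lower bound on the averaged total variance: any bound valid for all states that is multiplied by $n$ on $n$ copies is at most $v_n$ for all $n$, and hence at most $v_\varrho$.

The same estimates give a matrix statement. Let $V\in\mS$, and let $W\ge0$ be real with $\mtr W=1$. Apply Eqs.~(\ref{up}) and (\ref{low}) to the observables $\sum_l(\sqrt W)_{jl}H_l$. Neither $\epsilon_r$ nor $\mtr\sigma_\varrho$ increases, so $\inf_{V'\in\mS_n}\mtr W(V'-V)\le\epsilon_r+cn^{-1/2}$ uniformly in $W$. The set $\mS_n$ is convex, because ensembles can be mixed. The minimax theorem then provides a single $V_n\in\mS_n$ with
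\begin{equation}\label{mat}
V_n\le V+2\big(\epsilon_r+c\,n^{-1/2}\big).
\end{equation}

The exponent in Eq.~(\ref{rate}) cannot be improved. Let $\varrho$ be the maximally mixed qubit and $H_j$ the three spin components, so that $I_\varrho(t)=0$ and $v_\varrho=0$. Write the total spin of $n$ copies as $\mathbf S^2=\hat s(\hat s+1)$. Every pure state has $|\langle\mathbf S\rangle|\le\langle\hat s\rangle$, so its total variance is at least $\langle\hat s\rangle\ge\langle|S_z|\rangle$. Averaging over any ensemble gives $nv_n\ge\tr\varrho^{\otimes n}|S_z|\sim\sqrt{n/2\pi}$.

For two observables $T$ has eigenvectors $(1,\pm i)/\sqrt2$ and eigenvalues $t$ and $1-t$. With $A=H_1+iH_2$, Eq.~(\ref{roof}) becomes
\begin{equation}\label{two}
v_\varrho=\mtr\sigma_\varrho-\min_{0\le t\le1}\sum_{a,b}\frac{\lambda_a\lambda_b|A_{ab}|^2}{t\lambda_a+(1-t)\lambda_b}.
\end{equation}
Consider the two quadratures of a mode, $A=\sqrt2\,\hat a$, in the lossy single-photon state $(1-\eta)|0\rangle\langle0|+\eta|1\rangle\langle1|$. Equation~(\ref{two}) gives $v_\varrho=\max(1,4\eta-1)$, whereas the Fisher bound is $1-2\eta+4\eta^2$. For one copy, a pure state with mean photon number $p$ has $|\langle A\rangle|^2=2p(1-p)$, and concavity in $p$ gives $v_1=1+2\eta^2$. At $\eta=3/4$ the Fisher bound, $v_\varrho$ and $v_1$ are $7/4$, $2$ and $17/8$. For $\eta\le1/2$ the excess over the vacuum value $1$, which is a measure of nonclassicality \cite{yadin}, vanishes per copy in the limit.

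We can now say when the Fisher information matrix is still the convex roof. Assume finite rank, and let $Y_j$ be Yu's observables, given by Eq.~(\ref{X}) with $T=1/2$. Then
\begin{align}
\tfrac14F_\varrho\in\mS\;&\Longleftrightarrow\;\tr\varrho[Y_j,Y_l]=0\ \text{ for all }j,l,\label{weak}\\
\tfrac14F_\varrho\in\mS_n&\Longleftrightarrow\;[Y_j,Y_l]=0\ \text{ for all }j,l,\label{strong}
\end{align}
the second for each fixed $n$. For Eq.~(\ref{weak}), note that $u^\dagger I_\varrho(t)u$ is concave in $t$ for every $u$. So $I_\varrho(t)\le I_\varrho(1/2)$ holds for all $t$ if and only if the derivative at $t=1/2$ vanishes, and this derivative has entries $\tr\varrho[Y_j,Y_l]$. Whenever it does not vanish, $v_\varrho>\mtr F_\varrho/4$, so Eq.~(\ref{roof}) strictly improves the Fisher bound even for a single copy.

For Eq.~(\ref{strong}) put $|e\rangle=\varrho^{-1/2}|\phi\rangle$, so that $\E|e\rangle\langle e|=P$. From $\varrho Y_j+Y_j\varrho=2\sqrt\varrho H_j\sqrt\varrho$ we get
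\begin{equation}
\E\big\|\sqrt\varrho\,(Y_j-\mu_j)e\big\|^2=\tr\varrho Y_j^2-\E\mu_j^2=\big(\E\sigma_\phi-\tfrac14F_\varrho\big)_{jj}.
\end{equation}
If this vanishes for all $j$, the vectors $e$ are almost surely common eigenvectors of the $Y_j$. They span the support, so the $Y_j$ commute. Conversely, a common eigenbasis $|y_\nu\rangle$ gives Yu's ensemble $\sqrt\varrho|y_\nu\rangle$. For it the positive matrix $\E\sigma_\phi-F_\varrho/4$ has zero diagonal and hence vanishes. On $n$ copies $Y_j$ is replaced by $Y_j^{(n)}$, which does not affect commutativity.

If $\varrho$ and the $H_j$ are real in some basis, Eq.~(\ref{weak}) always holds. The Fisher matrix is then the convex roof in the limit, even when no finite $n$ attains it. In finite dimension, direct substitution also gives
\begin{equation}
\tr\varrho[Y_j,Y_l]=\tr\varrho[H_j,H_l]-\tfrac14\tr\varrho[L_j,L_l],
\end{equation}
where $L_j$ are the symmetric logarithmic derivatives. For commuting observables, Eq.~(\ref{weak}) is therefore the known condition for the multiparameter Cram\'er--Rao bound to be asymptotically attainable \cite{ragy}.

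It remains to reach the concave roof and the rest of $\mS$. If $\varrho$ is pure then $\mS=\{\sigma_\varrho\}$, so let $\lambda_1<1$. Any state $\tau$ with eigenvalues $p_\nu$ and eigenstates $|e_\nu\rangle$ has the standard random-phase ensemble $\sum_\nu\sqrt{p_\nu}\,e^{i\vartheta_\nu}|e_\nu\rangle$, with independent uniform phases. Over this ensemble the expectation value of an observable $H$ has variance
\begin{equation}\label{phase}
\sum_{\nu\ne\nu'}p_\nu p_{\nu'}|\langle e_\nu|H|e_{\nu'}\rangle|^2\le\|\tau\|\,\tr\tau H^2 .
\end{equation}
Taking $\tau=\varrho^{\otimes n}$ gives $V\in\mS_n$ with $\mtr(\sigma_\varrho-V)\le\lambda_1^n\,\mtr\sigma_\varrho$. The failure of the concave roof for three or more observables thus disappears exponentially fast.

Let $\mS_\infty$ be the closed convex set of matrices whose distance from $\mS_n$ tends to zero. It contains every $\mS_n$, as one sees from product ensembles. Fix $V_n\in\mS_n$ and put $C_n=\sigma_\varrho-V_n$. We claim that
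\begin{equation}\label{fill}
\sigma_\varrho-C\in\mS_\infty\qquad\text{whenever }0\le C\le C_n .
\end{equation}
By convexity it suffices to treat $C=C_n^{1/2}\Pi\,C_n^{1/2}$, where $\Pi$ projects onto a subspace of the range of $C_n$.

Draw $N$ independent members of the ensemble that realizes $V_n$. Their product has mean vector $(nNC_n)^{1/2}z_N$, where $z_N$ has unit covariance on the range of $C_n$. By the central limit theorem $z_N$ converges in law to a standard Gaussian vector $g$ on that range, and $\E[g|\Pi g]=\Pi g$. Given $\delta>0$, divide the range of $\Pi$ into finitely many boxes with nonempty interior, some of them unbounded. Choose them so fine that the conditional mean of $g$, given the box containing $\Pi g$, has covariance within $\delta$ of $\Pi$.

Grouping the product states by the box containing $\Pi z_N$ gives $\varrho^{\otimes nN}=\sum_\gamma q_\gamma\tau_\gamma$. As $N\to\infty$ the weights $q_\gamma$ tend to positive limits. The conditional means of $z_N$ tend to those of $g$, because $z_N$ has bounded second moments. Finally, split each $\tau_\gamma$ into its random-phase ensemble. Since $\|\tau_\gamma\|\le\lambda_1^{nN}/q_\gamma\to0$, Eq.~(\ref{phase}) shows that this last step changes the covariance per copy by a vanishing amount. We obtain points of $\mS_{nN}$ within $\delta\|C_n\|+o(1)$ of $\sigma_\varrho-C$, which proves Eq.~(\ref{fill}).

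Now let $V\in\mS$ be arbitrary. By Eq.~(\ref{mat}) there is a sequence of matrices $C_n$ converging to some $C_*\ge\sigma_\varrho-V$. Write $\sigma_\varrho-V=C_*^{1/2}BC_*^{1/2}$ with $B$ real and $0\le B\le1$. The matrices $\sigma_\varrho-C_n^{1/2}BC_n^{1/2}$ lie in $\mS_\infty$ by Eq.~(\ref{fill}) and converge to $V$, so $V\in\mS_\infty$. The convergence is uniform over the compact set $\mS$, since the distance from $\mS_n$ is a $1$-Lipschitz function of $V$. This completes the proof of Eq.~(\ref{main}).

The result also has a meaning in Bayesian estimation. Suppose $n$ parameter vectors $\theta$ are drawn independently from a prior $\pi$ with finite support. Each is encoded in a state $\omega_\theta$ of a finite-dimensional probe, and their sum is to be estimated. Form the pure state $\sum_\theta\sqrt{\pi_\theta}|\theta\rangle|\omega_\theta\rangle$, where $|\omega_\theta\rangle$ purifies $\omega_\theta$. Let $\varrho$ be its marginal on everything except the probe, and let $H_j$ read $\theta_j$ from the label. Ensembles of $\varrho^{\otimes n}$ correspond to rank-one measurements on the $n$ probes \cite{hjw}, and $\sigma_\phi$ is the posterior covariance of the sum. The least mean square error is therefore $nv_n=nv_\varrho+O(\sqrt n)$. In this setting $v_\varrho=\min J$ is Suzuki's Bayesian Holevo-type lower bound \cite{suzuki,zys}, which is thus attained per copy in this task.

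To conclude, the inequalities in Eq.~(\ref{S}) describe all averaged covariance matrices of many copies of a state. They extend the convex-roof theorem of Yu and the concave-roof theorem of T\'oth and Petz to any number of observables. The regularized convex roof is given by Eq.~(\ref{roof}), and for finite rank it is approached at the optimal order $n^{-1/2}$. We have not determined $\mS_n$ at a fixed $n$, nor a rate of convergence for states of infinite rank.

\end{document}
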